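\documentclass[12pt,reqno]{amsart}

\usepackage[hmargin=2cm,bmargin=2cm,tmargin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Dom}{Dom}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\vt}{{\mathfrak{v}}}
\newcommand{\Dmax}{{\widetilde{\mathfrak{H}}(\Gamma)}}
\newcommand{\dmax}{{\widetilde{\mathfrak{h}}(\Gamma)}}
\newcommand{\Ltwo}{{L^2(\Gamma)}}

\title[Elastic beam frames: self-adjointness by counting]{Elastic beam frames with rigid joints:\\ self-adjointness by counting joint conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

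\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Berkolaiko and Ettehad which identifies the self-adjoint operator of a three-dimensional frame of Euler--Bernoulli beams with rigid joints. Each beam contributes twelve constants of integration and each of its two ends contributes six joint conditions. The result is a square linear system, whose kernel is trivial by the product rule. This one fact yields the closedness of the energy form, the domain of its operator and the self-adjointness.

For a finite frame the proof uses no Sobolev inequality, no regularity theory and no representation theorem. Infinite frames are treated by applying the finite case to one joint at a time.
\end{abstract}

\maketitle

\section{Introduction}

Small vibrations of a structure assembled from thin beams are governed by differential equations on a metric graph (see \cite{LLS} for the mechanics and \cite{BK} for operators on graphs). Every beam carries two lateral displacements, which obey equations of fourth order, and an axial and an angular displacement, which obey equations of second order. These four fields interact only at the joints. Berkolaiko and Ettehad \cite{BE} formulated the conditions at a rigid joint of arbitrary geometry. Their main theorem says that the strain energy corresponds to a self-adjoint operator whose domain is described by continuity of displacement and rotation and by balance of forces and moments.

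The proof in \cite{BE} shows that the energy form is closed by means of trace and interpolation inequalities, invokes the representation theorem for closed forms, and then computes the adjoint of the proposed operator with the help of the minimal operator. A shorter standard route, followed in \cite{BaE} for semi-rigid joints, identifies the operator of the form directly (for scalar operators, see \cite{BK,GM}). It still needs the inequalities and the representation theorem. It also needs the regularity of weak solutions and a supply of test functions with prescribed vertex values.

In this paper all four of these ingredients are replaced, on a finite frame, by a count. We treat displacement and stress as independent unknowns and solve a pair of equations linking them, beam by beam, by variation of constants. There are $12|E|$ free constants, where $E$ is the set of beams, and there are $12|E|$ joint conditions. Uniqueness, which is a single integration by parts, therefore implies existence. The solution is smooth enough and satisfies the joint conditions by construction, so neither property has to be recovered from a weak formulation.

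The ideas we combine are classical. The orthogonality of compatible and equilibrated states is the principle of virtual work, in the function space form given to it by Prager and Synge \cite{PS}. Splitting a product space into two operator graphs is von Neumann's method \cite{vN}; we obtain the splitting first and read off closedness from it, reversing the usual order. That uniqueness implies existence for a boundary value problem with the right number of conditions is a textbook principle \cite[Chapter 11]{CL}, and related rank conditions characterize well-posed port-Hamiltonian systems \cite{LZM,AJ}. On graphs, the closest precedent known to us is the work of Fulling, Kuchment and Wilson \cite{FKW}, who factor Laplacians as $A^*A$ and compute indices by counting vertex conditions. Our contribution is the short proof of the theorem of \cite{BE} that results from putting these ideas together.

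Section~\ref{sec:frames} fixes the notation. Section~\ref{sec:main} states the theorem and contains the whole proof for finite frames. Section~\ref{sec:ext} extends it to infinite frames, for which two elementary inequalities are needed; they are proved in the Appendix.

\section{Beam frames and their strain energy}
\label{sec:frames}

\subsection{Description of the frame}

A \textbf{beam frame} is a graph $\Gamma=(V,E)$ in which every vertex (joint) $\vt$ has finite degree $n_\vt\geq1$. Each edge (beam) $e$ connects two distinct vertices and is identified with an interval $[0,\ell_e]$. It carries an orthonormal basis $\{\vec i_e,\vec j_e,\vec k_e\}$ of $\bR^3$, with $\vec i_e$ along the beam, and four positive stiffness constants $a_e,b_e,c_e,d_e$. We write $e\sim\vt$ if $\vt$ is an end of $e$, and set $s_\vt^e=1$ if this end is $x=0$ and $s_\vt^e=-1$ if it is $x=\ell_e$. The subscript $e$ is often omitted.

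If $E$ is infinite, we assume that for some $\kappa>0$
\begin{equation}
  \label{eq:uniform}
  \ell_e\geq\kappa
  \qquad\text{and}\qquad
  \kappa\leq a_e,b_e,c_e,d_e\leq\kappa^{-1}
  \qquad\text{for all }e\in E.
\end{equation}
These bounds are implicit in \cite{BE}; see Remark~\ref{rem:uniform}.

\subsection{Rigid joints and the energy form}

A deformation of the frame is a complex field $\Psi=(v,w,u,\eta)$ on the edges. We use the Hilbert sums
\[
  \Ltwo=\bigoplus_{e\in E}L^2(e)^4,\qquad
  \dmax=\bigoplus_{e\in E}\big(H^2(e)^2\oplus H^1(e)^2\big),\qquad
  \Dmax=\bigoplus_{e\in E}\big(H^4(e)^2\oplus H^2(e)^2\big),
\]
in which the higher regularity is required of the first two components. Inner products are antilinear in the first argument, and the dot product of vectors is bilinear. The \textbf{displacement} and \textbf{rotation} of $\Psi\in\dmax$ are
\begin{equation}
  \label{eq:gomega}
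  \vec g=u\,\vec i+w\,\vec j+v\,\vec k,
  \qquad
  \vec\omega=\eta\,\vec i-v'\vec j+w'\vec k.
\end{equation}

\begin{defn}
  A field $\Psi\in\dmax$ is \textbf{compatible} if at every vertex $\vt$
  \begin{equation}
    \label{eq:compatible}
    \vec g_e(\vt)=\vec g_{e'}(\vt),
    \qquad
    \vec\omega_e(\vt)=\vec\omega_{e'}(\vt)
    \qquad\text{for all }e,e'\sim\vt.
  \end{equation}
\end{defn}

These are the free rigid joint conditions of \cite{BE}. The \textbf{energy form} $h$ has the compatible fields as its domain and is given by
\begin{equation}
  \label{eq:form}
  h[\widetilde\Psi,\Psi]=\sum_{e\in E}\int_e\Big(
  a_e\cc{\widetilde v_e''}v_e''+b_e\cc{\widetilde w_e''}w_e''
  +c_e\cc{\widetilde u_e'}u_e'+d_e\cc{\widetilde\eta_e'}\eta_e'\Big)\,dx.
\end{equation}

\section{The self-adjoint operator of the energy form}
\label{sec:main}

\subsection{Statement of the theorem}

\begin{thm}[{\cite[Theorem 3.4]{BE}}]
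  \label{thm:main}
  Let $H$ be the operator in $\Ltwo$ given on each edge by
  \begin{equation}
    \label{eq:H}
    (v,\ w,\ u,\ \eta)\mapsto(av'''',\ bw'''',\ -cu'',\ -d\eta''),
  \end{equation}
  and defined on those $\Psi\in\Dmax$ which satisfy, at every vertex $\vt$, the continuity conditions \eqref{eq:compatible} and the balance of forces and moments
  \begin{equation}
    \label{eq:balanceH}
    \sum_{e\sim\vt}s_\vt^e\big(c_eu_e'\vec i_e-b_ew_e'''\vec j_e-a_ev_e'''\vec k_e\big)=\vec0,
    \qquad
    \sum_{e\sim\vt}s_\vt^e\big(d_e\eta_e'\vec i_e-a_ev_e''\vec j_e+b_ew_e''\vec k_e\big)=\vec0.
  \end{equation}
  Then
  \begin{enumerate}
  \item[(i)] the form $h$ is densely defined, non-negative and closed;
  \item[(ii)] $H$ is the operator corresponding to $h$: for $\Psi\in\Dom(h)$ and $F\in\Ltwo$,
    \[
      h[\Phi,\Psi]=\langle\Phi,F\rangle\ \text{ for all }\Phi\in\Dom(h)
      \quad\Longleftrightarrow\quad
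      \Psi\in\Dom(H)\ \text{ and }\ H\Psi=F;
    \]
  \item[(iii)] $H$ is self-adjoint.
  \end{enumerate}
\end{thm}

\begin{remark}
  Part (i) is a separate result in \cite[Theorem 3.1]{BE}, on which the proof of the main theorem there relies. We do not assume it. It will come out of the same lemma as the other two parts.
\end{remark}

\subsection{Compatible and balanced fields}

In this subsection $E$ is finite. Along with $\Psi$ we consider a second, independent field $\Sigma=(\alpha,\beta,\gamma,\delta)\in\dmax$, which plays the role of a rescaled stress. Put
\[
  T\Psi=\big(\sqrt a\,v'',\ \sqrt b\,w'',\ \sqrt c\,u',\ \sqrt d\,\eta'\big),
  \qquad
  S\Sigma=\big(\sqrt a\,\alpha'',\ \sqrt b\,\beta'',\ -\sqrt c\,\gamma',\ -\sqrt d\,\delta'\big),
\]
so that $h[\Phi,\Psi]=\langle T\Phi,T\Psi\rangle$ and $ST$ is the expression \eqref{eq:H}. The \textbf{force} and \textbf{moment} of $\Sigma$ are
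\[
  \vec f=\sqrt c\,\gamma\,\vec i-\sqrt b\,\beta'\vec j-\sqrt a\,\alpha'\vec k,
  \qquad
  \vec m=\sqrt d\,\delta\,\vec i-\sqrt a\,\alpha\,\vec j+\sqrt b\,\beta\,\vec k.
\]

\begin{defn}
  A field $\Sigma\in\dmax$ is \textbf{balanced} if at every vertex $\vt$
  \begin{equation}
    \label{eq:balanced}
    \sum_{e\sim\vt}s_\vt^e\vec f_e(\vt)=\vec0,
    \qquad
    \sum_{e\sim\vt}s_\vt^e\vec m_e(\vt)=\vec0.
  \end{equation}
\end{defn}

For $\Sigma=T\Psi$ these are the conditions \eqref{eq:balanceH}. Also, $\Psi\in\Dmax$ exactly when $\Psi$ and $T\Psi$ both lie in $\dmax$. Hence
\begin{equation}
  \label{eq:factor}
  \Dom(H)=\{\Psi\text{ compatible}\colon T\Psi\text{ is balanced}\},
  \qquad H\Psi=ST\Psi.
\end{equation}
The theorem rests on the following two subspaces of $\Ltwo\oplus\Ltwo$:
\[
  \cC=\{(\Psi,T\Psi)\colon\Psi\text{ compatible}\},
  \qquad
  \cB=\{(-S\Sigma,\Sigma)\colon\Sigma\text{ balanced}\}.
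\]

\begin{lem}
  \label{lem:main}
  The subspaces $\cC$ and $\cB$ are orthogonal, and their sum is $\Ltwo\oplus\Ltwo$. In particular, $\cC=\cB^\perp$ and $\cB=\cC^\perp$.
\end{lem}

\begin{proof}
  We begin with orthogonality. On each edge,
  \[
    \cc{\vec g}\cdot\vec f+\cc{\vec\omega}\cdot\vec m
    =\sqrt a\,(\cc v'\alpha-\cc v\alpha')+\sqrt b\,(\cc w'\beta-\cc w\beta')
    +\sqrt c\,\cc u\gamma+\sqrt d\,\cc\eta\delta,
  \]
  and by the product rule the derivative of this function is $\cc{T\Psi}\cdot\Sigma-\cc\Psi\cdot S\Sigma$. Integrating and summing over the edges gives
  \begin{equation}
    \label{eq:work}
    \langle T\Psi,\Sigma\rangle-\langle\Psi,S\Sigma\rangle
    =-\sum_{\vt\in V}\sum_{e\sim\vt}s_\vt^e
    \Big(\cc{\vec g_e(\vt)}\cdot\vec f_e(\vt)+\cc{\vec\omega_e(\vt)}\cdot\vec m_e(\vt)\Big).
  \end{equation}
  If $\Psi$ is compatible, then $\vec g_e(\vt)$ and $\vec\omega_e(\vt)$ factor out of the inner sum. If $\Sigma$ is balanced, what remains is zero. Thus $\cC\perp\cB$.

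  Now let $F,G\in\Ltwo$. We must find a compatible $\Psi$ and a balanced $\Sigma$ with
  \begin{equation}
    \label{eq:system}
    \Psi-S\Sigma=F,\qquad T\Psi+\Sigma=G.
  \end{equation}
  On an edge these equations read
  \[
    \sqrt a\,v''=G_1-\alpha,\quad\sqrt a\,\alpha''=v-F_1,
    \qquad
    \sqrt c\,u'=G_3-\gamma,\quad\sqrt c\,\gamma'=F_3-u,
  \]
  with equations of the same form for $(w,\beta)$ and $(\eta,\delta)$. This is a first order system $y'=A_ey+r_e$ for the twelve functions
  \[
    y=(v,v',\alpha,\alpha',\ w,w',\beta,\beta',\ u,\gamma,\ \eta,\delta),
  \]
  where $A_e$ is a constant matrix and $r_e\in L^2(e)^{12}$ depends linearly on $(F,G)$. For every $\xi_e\in\bC^{12}$ it has the solution
  \[
    y(x)=\exp(xA_e)\,\xi_e+\int_0^x\exp\big((x-t)A_e\big)\,r_e(t)\,dt,
  \]
  which lies in $H^1(e)^{12}$. So every $\xi=(\xi_e)\in\bC^{12|E|}$ gives a solution $\Psi,\Sigma\in\dmax$ of \eqref{eq:system}.

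  It remains to satisfy the joint conditions. At a vertex $\vt$, compatibility amounts to $6(n_\vt-1)$ scalar equations and balance to $6$ more, all linear in the end values of $y$. Since $\sum_\vt6n_\vt=12|E|$, together they form a system
  \[
    M\xi=\zeta
  \]
  with a \emph{square} matrix $M$. Here $M$ does not depend on $(F,G)$, and $\zeta=0$ when $F=G=0$.

  Suppose $M\xi=0$. Then the solution of \eqref{eq:system} with $F=G=0$ and initial data $\xi$ satisfies all the joint conditions, and
  \[
    (\Psi,T\Psi)=(S\Sigma,-\Sigma)\in\cC\cap\cB=\{0\}.
  \]
  Thus $\Psi=\Sigma=0$, and so $\xi=0$. The matrix $M$ is therefore invertible, and $\xi=M^{-1}\zeta$ gives the required fields.
\end{proof}

\begin{remark}
  For $F=G=0$, system \eqref{eq:system} says $ST\Psi=-\Psi$. Up to a choice of bases, $M$ is thus the secular matrix used to compute eigenvalues in \cite[Section 5.1]{BE}, evaluated at $\lambda=-1$.
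\end{remark}

\subsection{Proof of the theorem}

The argument uses only \eqref{eq:factor} and the conclusion of Lemma~\ref{lem:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  (i) Smooth fields compactly supported inside the edges belong to $\Dom(H)\subset\Dom(h)$, so both domains are dense. We have $h[\Psi,\Psi]=\|T\Psi\|^2\geq0$. The map $\Psi\mapsto(\Psi,T\Psi)$ is an isometry from $\Dom(h)$, with the norm $(\|\Psi\|^2+h[\Psi,\Psi])^{1/2}$, onto $\cC=\cB^\perp$. An orthogonal complement is complete, so $h$ is closed.

  (ii) The condition on the left says that $(-F,T\Psi)$ is orthogonal to $\cC$, that is, belongs to $\cB$. This means that $T\Psi$ is balanced and $ST\Psi=F$. By \eqref{eq:factor}, this is the condition on the right.

  (iii) By (ii), $H$ is symmetric. Taking $G=0$ in \eqref{eq:system} gives $\Sigma=-T\Psi$, hence $\Psi\in\Dom(H)$ and $(H+1)\Psi=F$. So $H+1$ is onto, and consequently $H^*+1$ is injective. Given $\Phi\in\Dom(H^*)$, choose $\Psi\in\Dom(H)$ with $(H+1)\Psi=(H^*+1)\Phi$. Then $(H^*+1)(\Phi-\Psi)=0$, so $\Phi=\Psi\in\Dom(H)$. Therefore $H^*=H$.
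\end{proof}

\section{Extensions}
\label{sec:ext}

\subsection{Clamped joints}
\label{sec:clamped}

To \textbf{clamp} a vertex is to drop the six equations \eqref{eq:balanced} there and to add the six equations $\vec g=\vec\omega=\vec0$ to the compatibility conditions. The number of equations does not change, and the term of this vertex in \eqref{eq:work} still vanishes. Lemma~\ref{lem:main} therefore holds, with the same proof, for a finite frame with any number of clamped vertices. Exchanging only the force equations, or only the moment equations, gives pinned and guided joints in the same way.

\subsection{Infinite frames}

Let $E$ be infinite and assume \eqref{eq:uniform}. The definitions of Section~\ref{sec:main} are unchanged, and \eqref{eq:factor} holds because the stiffnesses are bounded above and below. To complete the proof of Theorem~\ref{thm:main} we only have to extend Lemma~\ref{lem:main}.

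Sums over the edges are controlled by the inequalities
\begin{equation}
  \label{eq:ineq}
  |\phi(0)|+|\phi(\ell)|\leq C\|\phi\|_{H^1},
  \qquad
  \|\phi'\|_{L^2}\leq C\big(\|\phi\|_{L^2}+\|\phi''\|_{L^2}\big),
\end{equation}
valid on every interval $(0,\ell)$ with $\ell\geq\kappa$, where $C$ depends only on $\kappa$ (see Appendix~\ref{sec:app}). By the first, the vertex values of $\vec g,\vec\omega,\vec f,\vec m$ are square summable. The sum in \eqref{eq:work} then converges absolutely, and $\cC\perp\cB$ as before. By the second, a field with the regularity of $\dmax$ on each edge lies in $\dmax$ as soon as it and its image under $T$ or $S$ lie in $\Ltwo$. So for a pair $Z=(Z_1,Z_2)\in\Ltwo\oplus\Ltwo$, membership in $\cC$ or $\cB$ can be checked one vertex at a time.

\begin{proof}[Proof of Lemma~\ref{lem:main} for infinite frames]
  For $\vt\in V$, let $\Gamma_\vt$ be the finite frame formed by the edges at $\vt$, with each far end regarded as a separate vertex of degree one.

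  Let $Z\perp\cC$, and clamp the far ends of $\Gamma_\vt$. A compatible field on $\Gamma_\vt$, extended by zero, is compatible on $\Gamma$. By Section~\ref{sec:clamped}, the restriction of $Z$ therefore belongs to the space $\cB$ of $\Gamma_\vt$. That is, on the edges at $\vt$ the field $Z_2$ has the required regularity and $Z_1=-SZ_2$, and $Z_2$ satisfies \eqref{eq:balanced} at $\vt$. Since $\vt$ is arbitrary, $Z\in\cB$.

  Let $Z\perp\cB$, and leave the far ends of $\Gamma_\vt$ free. A balanced field on $\Gamma_\vt$ has $\vec f=\vec m=\vec0$ at these ends, so its extension by zero is balanced on $\Gamma$. The restriction of $Z$ therefore belongs to the space $\cC$ of $\Gamma_\vt$. Since $\vt$ is arbitrary, $Z\in\cC$.

  Hence $\cB=\cC^\perp$ and $\cC=\cB^\perp$. Thus $\cC$ is closed, and the projection theorem gives $\cC+\cB=\Ltwo\oplus\Ltwo$.
\end{proof}

\begin{remark}
  \label{rem:uniform}
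  No hypothesis on the size of the frame is stated in \cite{BE}, but the proof there compares the form norm with the Sobolev norm edge by edge, with constants independent of the edge. Such constants exist only under \eqref{eq:uniform}, as one sees by testing with linear and with rapidly oscillating functions.

  Without any hypothesis the theorem is false. Take disjoint beams of lengths $1/n$, $n\geq1$, with unit stiffnesses, and let $v(x)=x$ and $w=u=\eta=0$ on each. This field lies in $\Ltwo$ but not in $\dmax$. Its truncations to finitely many beams lie in the kernel of $H$ and converge to it in $\Ltwo$, so $H$ is not closed.
\end{remark}

\section{Outlook}

The Euler--Bernoulli equations enter the proof of Lemma~\ref{lem:main} only through identity \eqref{eq:work} and the order of system \eqref{eq:system}. It would be natural to try the same count on Timoshenko frames and on the semi-rigid joints of \cite{BaE}, where vertex unknowns would be added to both sides of the count. For frames with arbitrarily short beams, Remark~\ref{rem:uniform} shows that in general the domain itself has to be described differently.

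\appendix

\section{Two inequalities on an interval}
\label{sec:app}

We prove the standard inequalities \eqref{eq:ineq}. Let $I$ be an interval of length $\kappa$, and let $\chi\geq0$ be a translate of a fixed smooth function, compactly supported inside $I$, with $\int\chi=1$. For $x\in I$,
\[
  \phi(x)=\int_I\chi(t)\big(\phi(x)-\phi(t)\big)\,dt+\int_I\chi\phi,
  \qquad
  \phi'(x)=\int_I\chi(t)\big(\phi'(x)-\phi'(t)\big)\,dt-\int_I\chi'\phi,
\]
for $\phi\in H^1(I)$ and $\phi\in H^2(I)$ respectively. Hence
\[
  |\phi(x)|\leq\int_I|\phi'|+\max\chi\int_I|\phi|,
  \qquad
  |\phi'(x)|\leq\int_I|\phi''|+\max|\chi'|\int_I|\phi|.
\]
By the Cauchy--Schwarz inequality, the first bound at the two ends of $(0,\ell)$ gives the first inequality in \eqref{eq:ineq}. The second bound gives the second inequality on $I$. To obtain it on $(0,\ell)$, square it and sum over a cover by subintervals of length $\kappa$ in which almost every point is covered at most twice.

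\begin{thebibliography}{99}

\bibitem{AJ}
B.~Augner and B.~Jacob.
Stability and stabilization of infinite-dimensional linear port-Hamiltonian systems.
\emph{Evol. Equ. Control Theory}, 3:207--229, 2014. arXiv:1312.4307.

\bibitem{BaE}
S.~Bae and M.~Ettehad.
On vertex conditions in elastic beam frames: analysis on compact graphs.
arXiv:2112.01466, 2021.

\bibitem{BE}
G.~Berkolaiko and M.~Ettehad.
Three dimensional elastic beam frames: rigid joint conditions in variational and differential formulation.
arXiv:2104.01275, 2021.

\bibitem{BK}
G.~Berkolaiko and P.~Kuchment.
\emph{Introduction to Quantum Graphs}.
American Mathematical Society, 2013.

\bibitem{CL}
E.~A. Coddington and N.~Levinson.
\emph{Theory of Ordinary Differential Equations}.
McGraw-Hill, 1955.

\bibitem{FKW}
S.~A. Fulling, P.~Kuchment, and J.~H. Wilson.
Index theorems for quantum graphs.
\emph{J. Phys. A}, 40:14165--14180, 2007. arXiv:0708.3456.

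\bibitem{GM}
F.~Gregorio and D.~Mugnolo.
Bi-Laplacians on graphs and networks.
\emph{J. Evol. Equ.}, 20:191--232, 2020. arXiv:1712.07370.

\bibitem{LLS}
J.~E. Lagnese, G.~Leugering, and E.~J. P.~G. Schmidt.
\emph{Modeling, Analysis and Control of Dynamic Elastic Multi-Link Structures}.
Birkh\"auser, 1994.

\bibitem{LZM}
Y.~Le~Gorrec, H.~Zwart, and B.~Maschke.
Dirac structures and boundary control systems associated with skew-symmetric differential operators.
\emph{SIAM J. Control Optim.}, 44:1864--1892, 2005.

\bibitem{vN}
J.~von Neumann.
\"Uber adjungierte Funktionaloperatoren.
\emph{Ann. of Math.}, 33:294--310, 1932.

\bibitem{PS}
W.~Prager and J.~L. Synge.
Approximations in elasticity based on the concept of function space.
\emph{Quart. Appl. Math.}, 5:241--269, 1947.

\end{thebibliography}

\end{document}
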